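\documentclass{llncs}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{tikz}

\newcommand{\F}[1]{\ensuremath{\mathbf{F}_{#1}}}
\newcommand{\G}[1]{\ensuremath{\mathbf{G}_{#1}}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\sub}{\mathit{sub}}
\newcommand{\lit}{\mathit{lit}}
\newcommand{\mix}{\mathit{mix}}
\newcommand{\enc}{\mathit{enc}}
\newcommand{\Exit}{\mathit{Exit}}
\newcommand{\Inner}{\mathit{Inner}}
\newcommand{\Init}{\mathit{Init}}
\newcommand{\Inv}{\mathit{Inv}}
\newcommand{\Low}{\mathit{Low}}
\newcommand{\Up}{\mathit{Up}}
\newcommand{\Miss}{\mathit{Miss}}
\newcommand{\Base}{\mathit{Base}}
\newcommand{\Back}{\mathit{Back}}
\newcommand{\None}{\mathit{None}}
\newcommand{\Only}{\mathit{Only}}
\newcommand{\QED}{\hfill\ensuremath{\square}}
\newenvironment{sketch}{\par\smallskip\noindent\emph{Proof sketch.} }{\par\medskip}
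\allowdisplaybreaks

\begin{document}
\title{The Decidability Border for Unbounded Fragments of Probabilistic CTL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
K\v ret\'insk\'y and Rotar introduced a hierarchy of fragments of probabilistic CTL with unbounded future- and globally-operators, and proved several of them decidable. We determine for every fragment of this hierarchy whether satisfiability and finite satisfiability are decidable. To literals, conjunction and the two almost-sure operators, one may add quantitative \F{}, quantitative \G{}, or disjunction. Any one of these keeps both problems decidable. Any two make satisfiability $\Sigma^1_1$-complete and finite satisfiability $\Sigma^0_1$-complete. Hardness was previously known in the presence of all three. In particular, the problems that K\v ret\'insk\'y and Rotar proposed as the next targets are undecidable.
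\end{abstract}

\section{Introduction}

Probabilistic CTL (PCTL) \cite{HS,HJ} is a branching-time logic for specifying properties of Markov chains. Its operators bound the probability of a set of runs. The formula $\F{\geq q}\phi$ says that $\phi$ is reached with probability at least $q$, and $\G{\geq q}\phi$ says that $\phi$ holds forever with probability at least $q$. For instance, $\G{=1}(\mathit{idle}\vee\F{\geq 0.9}\mathit{done})$ requires every state that is not idle to have a good chance of completing its task.

This paper is about the \emph{satisfiability problem}, which asks whether a formula has a model, and the \emph{finite satisfiability problem}, which asks for a finite model. Two works are closest to ours. Firstly, K\v ret\'insk\'y and Rotar \cite{KR} consider formulae in negation normal form and name a fragment by the constructs it allows besides literals and conjunction. The subscript $1$ stands for the constraint ${=}1$ and the subscript $q$ for arbitrary lower bounds. They prove decidability for $[\F q,\G1]$ and several other fragments. They single out two open problems: finite and general satisfiability for $[\F q,\G1,\vee]$, and general satisfiability for $\G q(\F q,\G q,\vee)$, which consists of the formulae with a topmost \G{}. Secondly, Chodil and Ku\v cera \cite{CK25} prove that for the top of the hierarchy, $[\F q,\G q,\vee]$, satisfiability is $\Sigma^1_1$-hard and finite satisfiability is $\Sigma^0_1$-hard. The top fragment is closed under negation, so it can make case distinctions and bound the probability of an event from both sides. The smaller fragments are not closed under negation, and the question is where decidability ends.

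\textbf{Our contribution} is a complete answer (Theorem~\ref{thm:main}):
\begin{itemize}
\item For $[\F q,\G1,\vee]$ and for $[\F1,\G q,\vee]$, satisfiability is $\Sigma^1_1$-complete and finite satisfiability is $\Sigma^0_1$-complete. This settles the first problem of \cite{KR}.
\item The same holds \emph{without any disjunction}, for $[\F q,\G q]$, even if quantitative \F{}-operators never occur inside a \G{}.
\item For formulae with a topmost \G{}, satisfiability is $\Sigma^1_1$-complete, even if that operator is $\G{=1}$ and there is no disjunction. This settles the second problem.
\item Satisfiable formulae of $[\F1,\G q]$ have models of linear size. Together with the positive results of \cite{KR}, this closes the gap to the undecidable fragments.
\end{itemize}
All hardness results pass through one combinatorial problem, which we call solvability of \emph{exit systems}. The main text contains the statements, the formulae and the ideas. Every proof that is only sketched there is given in full in the Appendix.

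\subsection{Further related work}

For \emph{qualitative} PCTL, where only the thresholds $0$ and $1$ occur, both problems are decidable and in fact EXPTIME-complete \cite{HS,BFKK}. Step-bounded fragments are treated in \cite{ChK}, and models of bounded size in \cite{BFS}. Chodil and Ku\v cera \cite{CK21} give a semantic condition that implies decidability of finite satisfiability, and apply it to several subsets of $[\F q,\G1,\vee]$. The decidability results are surveyed in \cite{CKK}.

\emph{Undecidability} of finite satisfiability was first shown in \cite{CK24}, using the next-operator. We take a central idea from \cite{CK24,CK25}. A formula can only constrain averages over later states. Counter values are therefore represented by extreme points of a convex set, and all relevant states are forced into that set, so that an average determines its components. The use of the recurrence problem for counter machines also follows \cite{CK25}. Our convex set, the way of forcing states into it, and the translations into the fragments are different. We also use the infinite paths with a summable escape probability from \cite{BFKK}, and the cycles of witnesses from \cite{KR}. The latter resemble the small models for linear-time logic with \F{} and \G{} \cite{SC}.

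\section{Preliminaries}

\subsection{Markov chains}

\begin{definition}[Markov chain]
A \emph{Markov chain} $M=(S,P,s_0,L)$ consists of a countable set $S$ of states, a stochastic matrix $P\colon S\times S\to[0,1]$, an initial state $s_0$, and a labelling $L$ of the states by sets of atomic propositions.
\end{definition}

We write $\pr_s$ for the usual probability measure on the runs starting in $s$. A \emph{path} uses only transitions of positive probability, and reachability refers to paths. A state $s$ is \emph{absorbing} if $P(s,s)=1$.

Let $0<\eta<1$. A \emph{ray with leak $\eta$ into} a state $t$ is a sequence of new states $t_0,t_1,\dots$, where $t_i$ moves to $t$ with some probability $\eta_i>0$ and otherwise to $t_{i+1}$, and $\prod_i(1-\eta_i)=1-\eta$. From every $t_i$, the run stays on the ray forever with probability at least $1-\eta$, and $t$ is reachable.

\subsection{Probabilistic computation tree logic}

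\begin{definition}[Syntax and semantics]
Formulae are given by
\[
\Phi::=a\mid\neg a\mid\Phi\wedge\Phi\mid\Phi\vee\Phi\mid\F{\rhd q}\Phi\mid\G{\rhd q}\Phi,
\]
where $a$ is an atomic proposition, ${\rhd}\in\{\geq,>\}$ and $q\in[0,1]\cap\mathbb Q$. Literals and Boolean connectives have their usual meaning. We denote by $\F{}\xi$, $\G{}\xi$ and $\F{}\G{}\xi$ the events that $\xi$ holds at some, at every, and at all but finitely many positions of a run. Then $s\models\F{\rhd q}\xi$ iff $\pr_s(\F{}\xi)\rhd q$, and $s\models\G{\rhd q}\xi$ iff $\pr_s(\G{}\xi)\rhd q$. A chain is a \emph{model} of $\phi$ if $s_0\models\phi$.
\end{definition}

We write ${=}1$ for ${\geq}1$. The constraints ${\geq}0$ and ${>}1$ yield the constants true and false, which can be simplified away, so we exclude them. The number of nodes in the syntax tree of $\phi$ is $|\phi|$, and $\sub(\phi)$ is the set of subformulae, with literals regarded as leaves. The complement of a literal $l$ is $\bar l$. The following facts are immediate from the semantics and the Markov property, and we use them without reference.

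\begin{lemma}
\begin{enumerate}
\item $\G{\rhd q}\xi$ implies $\xi$, and $\F{=1}\F{=1}\xi$ implies $\F{=1}\xi$.
\item If $s\models\F{=1}\xi$ and $s\not\models\xi$, then every successor of $s$ satisfies $\F{=1}\xi$.
\item $\pr_s(\F{}\G{}\xi)\geq q\cdot\pr_s(\F{}\,\G{\geq q}\xi)$.
\end{enumerate}
\end{lemma}

\begin{definition}[Fragments \cite{KR}]
A \emph{list} consists of at most one of $\F1,\F{q/1},\F q$, at most one of $\G1,\G q$, and possibly $\vee$. The fragment $[\mathit{list}]$ allows literals, conjunction and the listed constructs. The subscript $1$ allows only the constraint ${=}1$, and $q$ allows all constraints. The entry $\F{q/1}$ allows all constraints outside the scope of \G{}-operators and only ${=}1$ inside. If the list allows $\G x$, where $x\in\{1,q\}$, then the \emph{rooted fragment} $\G x(\mathit{list})$ consists of the formulae of $[\mathit{list}]$ with topmost operator $\G x$.
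\end{definition}

Whether a formula has a model with a given number of states is decidable, by an encoding into the theory of the reals (see \cite{CK21}). A fragment has the \emph{bounded model property} if there is a computable function $f$ such that each of its satisfiable formulae $\phi$ has a model with at most $f(|\phi|)$ states. In that case satisfiability and finite satisfiability coincide and are decidable.

\begin{lemma}\label{lem:upper}
Finite satisfiability is in $\Sigma^0_1$, and satisfiability is in $\Sigma^1_1$.
\end{lemma}
\begin{proof}
For the first claim, try all sizes. For the second, a countable chain together with a set of states for each subformula can be coded by a subset of $\mathbb N$. The probability of reaching a set is a supremum of finite sums of path probabilities, and the probability of staying in a set is one minus that of reaching its complement. So it is an arithmetical property of the code that the sets obey the semantics and that the set for $\phi$ contains $s_0$.
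\QED\end{proof}

\subsection{Counter machines}

A \emph{machine} has a finite set $Q$ of locations, an initial location $\ell_0$, two counters, and finitely many transitions. A transition leads from a location $\ell$ to a location $\ell'$. It may test each counter for being zero or for being positive, and it adds an \emph{update} $u\in\{-1,0,1\}^2$ to the counters. A decremented counter must be tested for being positive. Configurations are pairs $(\ell,n)\in Q\times\mathbb N^2$, and computations start in $(\ell_0,0)$. A computation is \emph{recurrent} if it visits $\ell_0$ infinitely often.

The existence of a recurrent computation is $\Sigma^1_1$-hard \cite{Harel,AH}. Halting of deterministic machines is $\Sigma^0_1$-hard \cite{Minsky}. We may assume that such a machine never returns to $\ell_0$, and that it halts by clearing both counters and entering a location $\ell_h$.

\section{Results}

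The classification is stated in Theorem~\ref{thm:main}. Its first part is depicted in Fig.~\ref{fig:summary}.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item If $[\mathit{list}]$ contains one of
\[
[\F q,\G1,\vee],\qquad[\F1,\G q,\vee],\qquad[\F{q/1},\G q],
\]
then its satisfiability problem is $\Sigma^1_1$-complete and its finite satisfiability problem is $\Sigma^0_1$-complete. Otherwise it has the bounded model property.
\item If $[\mathit{list}]$ contains $[\F q,\G q]$ or $[\F1,\G q,\vee]$, then satisfiability for $\G x(\mathit{list})$ is undecidable. It is $\Sigma^1_1$-complete, except possibly when this fragment equals $\G1(\F1,\G q,\vee)$. All other rooted fragments have the bounded model property.
\end{enumerate}
\end{theorem}

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=1,yscale=0.9]
\node (top) at (0,3.4) {$[\F q,\G q,\vee]$ \cite{CK25}};
\node (a) at (-3.6,2.2) {$[\F q,\G1,\vee]$ Sec.~\ref{ss:or}};
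\node (b) at (0,2.2) {$[\F q,\G q]$};
\node (c) at (3.8,2.2) {$[\F1,\G q,\vee]$ Sec.~\ref{ss:or}};
\node (d) at (0.9,1.1) {$[\F{q/1},\G q]$ Sec.~\ref{ss:and}};
\node (e) at (-4.3,-0.4) {$[\F{q/1},\G1,\vee]$ \cite{KR}};
\node (f) at (-1.4,-0.4) {$[\F q,\G1]$ \cite{KR}};
\node (g) at (1.7,-0.4) {$[\F1,\G q]$ Sec.~\ref{ss:lasso}};
\node (h) at (4.5,-0.4) {$[\G q,\vee]$};
\draw (top)--(a) (top)--(b) (top)--(c) (b)--(d) (a)--(e) (a)--(f) (b)--(f) (d)--(g) (c)--(g) (c)--(h);
\draw[dashed] (-5.6,0.35)--(5.6,0.35);
\end{tikzpicture}
\caption{Hasse diagram of the fragments along the border. Above the dashed line, satisfiability is $\Sigma^1_1$-complete and finite satisfiability is $\Sigma^0_1$-complete. Below it, the two problems coincide and are decidable.}
\label{fig:summary}
\end{figure}

On the decidable side we use the following results. The last of them covers finite satisfiability for all rooted fragments.

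\begin{theorem}[K\v ret\'insk\'y and Rotar \cite{KR}]\label{thm:KR}
The fragments $[\F q,\G1]$, $[\F{q/1},\G1,\vee]$ and $\G1(\F q,\G1,\vee)$ have the bounded model property. Finite satisfiability is decidable for $\G q(\F q,\G q,\vee)$.
\end{theorem}

We treat the remaining fragments in turn and assemble Theorem~\ref{thm:main} in Section~\ref{ss:all}.

\subsection{Satisfiability for $[\F1,\G q]$}\label{ss:lasso}

Here \G{} may carry any constraint, but \F{} is almost sure and there is no disjunction. It turns out that the thresholds have no influence on satisfiability.

\begin{theorem}\label{thm:lasso}
A satisfiable formula $\phi\in[\F1,\G q]$ has a model with at most $|\phi|+1$ states in which every state has a single successor.
\end{theorem}

The reason is that two \G{}-subformulae can never compete for probability. For a formula $\gamma=\G{\rhd q}\chi$, let $\lit(\gamma)$ be the set of literals that occur in $\gamma$ outside the scope of any \F{}.

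\begin{lemma}\label{lem:conflict}
Let $\phi\in[\F1,\G q]$ be satisfiable and let $\gamma,\gamma'$ be \G{}-subformulae of $\phi$, possibly equal. If $l\in\lit(\gamma)$, then $\bar l\notin\sub(\gamma')$.
\end{lemma}

\begin{sketch}
Every subformula is reached almost surely. A case distinction on which of $\gamma,\gamma'$ comes first yields a state where $l$ holds forever with positive probability although $\bar l$ is reached almost surely.
\end{sketch}

Consequently, a single cycle satisfies all \G{}-subformulae at once. For Theorem~\ref{thm:lasso} we put a few states of a typical run in front of this cycle.

\begin{example}\label{ex:upper}
The formula $\F{=1}\G{\geq0.1}a\wedge\F{=1}\G{\geq0.1}\neg a$ is unsatisfiable despite its low thresholds. In contrast, each of
\[
\F{\geq q}\G{=1}a\wedge\F{\geq q}\G{=1}\neg a,\quad
\G{\geq q}a\wedge\G{\geq q}b\wedge\F{=1}(\neg a\vee\neg b),\quad
\G{\geq q}a\wedge\F{\geq q}\neg a
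\]
is satisfiable exactly for $q\leq1/2$. These are the ways in which the three minimal undecidable fragments will express upper bounds.
\end{example}

\subsection{Exit systems}\label{ss:exit}

Our reductions store all data in the distribution of the final outcome of a run. The only restriction is that a state may produce an outcome only when this distribution passes a test.

\begin{definition}[Exit system]
A \emph{guard} is a subset of a space $\RR^C$, with $C$ finite, given by a positive Boolean combination of inequalities $\alpha\cdot v\rhd0$ with $\alpha\in\mathbb Q^C$. An \emph{exit system} $\EE$ consists of a finite set $C$ of \emph{colours}, a guard $L_0$, and a guard $L_c$ for each $c\in C$.

A \emph{solution} of $\EE$ is an unlabelled Markov chain with state set $N\uplus C$, where the colours are absorbing and $s_0\in N$, such that the vectors $v(s):=(\pr_s(\text{reach }c))_{c\in C}$ satisfy
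\[
v(s_0)\in L_0,\qquad\text{and}\qquad v(s)\in L_c\ \text{ whenever }s\in N\text{ and }P(s,c)>0.
\]
The states in $N$ are called \emph{inner}. The solution is \emph{proper} if $C$ is reached almost surely from every state.
\end{definition}

We call $\EE$ \emph{pinned} if $L_0$ is the set of positive multiples of a given rational distribution $\rho$ with full support. We call it \emph{strict} if all its inequalities are strict. Strict systems are needed only for the fragment $\G1(\F1,\G q,\vee)$.

\begin{proposition}\label{prop:pinned}
From a machine one can compute a pinned exit system $\EE$ with the following properties. If $\EE$ has a solution, then the machine has a recurrent computation. If the machine has a recurrent computation, then $\EE$ has a proper solution, which can be chosen finite if the computation is periodic.
\end{proposition}

\begin{proposition}\label{prop:strict}
From a deterministic machine one can compute a strict exit system that has a finite proper solution if the machine halts, and no solution otherwise.
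\end{proposition}

\begin{sketch}
The colours form two registers. Each register holds a vector, read off as differences of probabilities. A register can be overwritten only by exiting to its colours, and the guard permits this only if the other register holds the next configuration. Counter values $n$ are represented by positive multiples of $(1,n,|n|^2)$, which span extreme rays of a convex cone. Every step multiplies the vector by $8$. As all vectors are bounded, they must all lie in the cone, and so averaging cannot corrupt the counters. In Proposition~\ref{prop:pinned} the scale may be reduced at $\ell_0$ and nowhere else, so boundedness also enforces recurrence.
\end{sketch}

From now on, $A$ is the finite set of vectors $\alpha$ occurring in the guards of $\EE$. After scaling, $|\alpha(c)|\leq1/4$ for all $\alpha\in A$ and $c\in C$. We say that a formula $\phi$ \emph{expresses} $\EE$ if the following hold.
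\begin{enumerate}[label=(E\arabic*),align=left]
\item If $\phi$ has a model, then $\EE$ has a solution.
\item If $\EE$ has a proper solution, then $\phi$ has a model, which can be chosen finite if the solution is finite.
\end{enumerate}

\begin{corollary}\label{cor:hard}
Suppose that for every pinned exit system one can compute a formula of a given fragment that expresses it. Then satisfiability for this fragment is $\Sigma^1_1$-hard, and finite satisfiability is $\Sigma^0_1$-hard.
\end{corollary}
\begin{proof}
The first claim is immediate from Proposition~\ref{prop:pinned}. For the second, add a transition from $\ell_h$ to $\ell_0$ to a deterministic machine. If the machine halts, we obtain a periodic recurrent computation and hence a finite model. Otherwise there is no recurrent computation and hence no model.
\QED\end{proof}

\subsection{Satisfiability for $[\F q,\G1,\vee]$ and $[\F1,\G q,\vee]$}\label{ss:or}

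In these two fragments, disjunction is available and one of the temporal operators is quantitative.

\begin{theorem}\label{thm:or}
For every exit system $\EE$ one can compute formulae $\phi_F\in[\F q,\G1,\vee]$ and $\phi_G\in[\F1,\G q,\vee]$ that express $\EE$.
\end{theorem}

The propositions are the colours, a marker $f$, and $h_\alpha,h'_\alpha$ for $\alpha\in A$. The two formulae differ only in three abbreviations:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l@{\quad}|@{\quad}l@{\qquad}l}
&\text{in }\phi_F&\text{in }\phi_G\\\hline
\Box\xi&\G{=1}\xi&\G{>0}\xi\\
\Low_\alpha^\rhd&\F{\rhd1/2}\G{=1}h_\alpha&\G{\rhd1/2}h_\alpha\\
\Up_{\alpha,c}&\F{\geq1/2-\alpha(c)}\G{=1}\neg h_\alpha&\G{\geq1/2-\alpha(c)}h'_\alpha\wedge\F{=1}(\neg h_\alpha\vee\neg h'_\alpha)
\end{array}
\]
For a guard $L$, the formula $\widehat L$ is obtained by replacing each inequality $\alpha\cdot v\rhd0$ with $\Low^\rhd_\alpha$. Put $\None:=\bigwedge_c\neg c$ and $\Only_c:=c\wedge\bigwedge_{c'\neq c}\neg c'$, and define
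\begin{align*}
\Exit_c&:=\textstyle\neg f\wedge\Box\,\Only_c\wedge\bigwedge_\alpha\Up_{\alpha,c}\,,\\
\Inner&:=\textstyle\None\wedge\bigwedge_c\F{=1}\big((\None\wedge\widehat{L_c})\vee\bigvee_{c'\neq c}c'\big),\\
\Init&:=\textstyle\None\wedge\widehat{L_0}\wedge\F{=1}\bigvee_c\Exit_c\,,\\
\Inv&:=\textstyle\Inner\vee\Box f\vee\bigvee_c\Exit_c\,.
\end{align*}
Both $\phi_F$ and $\phi_G$ are $\Init\wedge\G{=1}\Inv$.

\begin{sketch}
After an exit of colour $c$, the intended model tosses a coin with bias $1/2+\alpha(c)$ to decide whether $h_\alpha$ stays true. Seen from an inner state $s$, it stays true with probability $1/2+\alpha\cdot v(s)$. In an arbitrary model, $\Up$ makes this number an upper bound, which suffices for $\widehat L$ to imply $v(s)\in L$. A state that exits directly to colour $c$ can only satisfy the conjunct for $c$ in $\Inner$ by satisfying $\widehat{L_c}$ itself.
\end{sketch}

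\subsection{Satisfiability for $[\F{q/1},\G q]$}\label{ss:and}

We now remove disjunction altogether.

\begin{theorem}\label{thm:and}
For every pinned exit system $\EE$ one can compute a formula $\phi\in[\F{q/1},\G q]$ that expresses $\EE$. Moreover, if $\EE$ has a proper solution, then $\phi$ has a model whose initial state is reachable from every state.
\end{theorem}

By repeating disjuncts, write every $L_c$ as $L_{c,1}\cup\dots\cup L_{c,\nu}$ with a common $\nu$, where each $L_{c,j}$ is a conjunction of inequalities. Add a colour $z$ and let $C^+:=C\cup\{z\}$. Put $\alpha(z):=0$ for $\alpha\in A$, and put $\rho^+(z):=1/2$ and $\rho^+(c):=\rho(c)/2$ for $c\in C$. Let
\[
\eta:=\frac1{10\nu^2},\qquad\tau:=\frac{1-\eta}{2\nu},
\]
and for $c\in C^+$ let $\pi_c\in(0,1)$ be the rational number with
\begin{equation}\label{eq:pi}
\pi_c=\rho^+(c)+(1-\rho^+(c))\,\eta\,\pi_c.
\end{equation}
The propositions are those in $C^+$ and those in
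\[
U:=\{a,k_1,\dots,k_\nu\}\cup\{g_c\mid c\in C\}\cup\{h_\alpha\mid\alpha\in A\}.
\]
Let $\kappa_j:=k_j\wedge\bigwedge_{i\neq j}\neg k_i$. Below, $\Base_c$ is defined for $c\in C^+$, and the other formulae indexed by $c$ are defined for $c\in C$.
\begin{align*}
\theta_{c,j}&:=\textstyle\G{>0}a\wedge\G{\geq\tau}(g_c\wedge k_j)\wedge\bigwedge_{(\alpha\cdot v\,\rhd\,0)\text{ in }L_{c,j}}\G{\rhd1/2}h_\alpha\\
\psi&:=\textstyle a\wedge\bigwedge_{c\in C}\bigwedge_j\F{=1}\theta_{c,j}\\
\Miss_c&:=\textstyle\F{\geq(\nu+1)/(2\nu)}\G{\geq1-\eta}\neg g_c\wedge\bigwedge_j\F{\geq1/\nu}\G{\geq1-\eta}\kappa_j\\
\Base_c&:=\textstyle c\wedge\bigwedge_{c'\in C^+\setminus\{c\}}\G{\geq1-\eta\pi_{c'}}\neg c'\wedge\bigwedge_\alpha\F{\geq1/2-\alpha(c)}\neg h_\alpha\\
\Exit_c&:=\Base_c\wedge\neg a\wedge\Miss_c\\
\Exit_z&:=\Base_z\wedge\F{\geq\eta}\neg a\\
\phi&:=\textstyle\bigwedge_{c\in C^+}(\neg c\wedge\F{\geq\pi_c}\Exit_c)\wedge\G{\geq(1-\eta)/2}\,\psi
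\end{align*}
The only \F{}-operators inside a \G{} are those in $\psi$, so $\phi\in[\F{q/1},\G q]$.

\begin{sketch}
Two uses of disjunction have to be replaced. The first is the case distinction between states before and after the exit. The thresholds in $\phi$ leave no slack, so $\psi$ must hold on almost every path whose first exit has colour $z$. It therefore holds in every state from which such an exit is still possible. The second is the disjunction inside $L_c$. Here $\Miss_c$ is compatible with any $\nu-1$ of the formulae $\F{=1}\theta_{c,j}$, but not with all $\nu$ of them. So at least one $\theta_{c,j}$ must hold just before an exit of colour $c$, and the model may choose which. The constant $\eta$ is the probability with which the intended model returns to its initial state after an exit.
\end{sketch}

\subsection{Satisfiability for rooted fragments}\label{ss:rooted}

A formula $\phi$ is equisatisfiable with $\G{>0}\F{>0}\phi$, as one sees by letting a ray leak into a model of $\phi$. So the hardness of $\G q(\F q,\G q,\vee)$ can already be deduced from \cite{CK25}. For the smaller rooted fragments we need the constructions above.

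\begin{theorem}\label{thm:rooted}
Satisfiability is $\Sigma^1_1$-hard for $\G1(\F q,\G q)$ and for $\G q(\F1,\G q,\vee)$. It is $\Sigma^0_1$-hard for $\G1(\F1,\G q,\vee)$.
\end{theorem}

\begin{sketch}
For the first fragment, take $\G{=1}\F{>0}\phi$ with $\phi$ from Theorem~\ref{thm:and}. The other two lack $\F{>0}$. They can still demand that $\xi$ be reachable, by $\G{>0}\neg b\wedge\F{=1}(b\vee\xi)$. Under a topmost $\G{=1}$, our model has to keep returning to its initial state with a small probability. This perturbs the coins of Section~\ref{ss:or}, which is harmless for the strict systems of Proposition~\ref{prop:strict}.
\end{sketch}

\subsection{Proof of the classification}\label{ss:all}

\begin{proof}[of Theorem~\ref{thm:main}]
The upper bounds are Lemma~\ref{lem:upper}. The lower bounds follow from Corollary~\ref{cor:hard} and Theorems~\ref{thm:or}--\ref{thm:rooted}.

Next, $[\G q,\vee]$ has the bounded model property. Indeed, let $s'$ be an absorbing state with the label of a state $s$. Since $\G{\rhd q}\xi$ implies $\xi$, an induction shows that $s'$ satisfies every formula of this fragment that $s$ satisfies.

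Suppose that $[\mathit{list}]$ contains none of the three fragments in part~1. If $\G q$ is not in the list, then $[\mathit{list}]$ is contained in $[\F q,\G1]$ or in $[\F{q/1},\G1,\vee]$. If $\G q$ is in the list, then it is contained in $[\G q,\vee]$ or in $[\F1,\G q]$. With Theorems~\ref{thm:KR} and~\ref{thm:lasso}, this proves part~1.

Suppose that $[\mathit{list}]$ contains neither fragment in part~2. If $\G q$ is not in the list, then the rooted fragment is contained in $\G1(\F q,\G1,\vee)$. Otherwise it is contained in $[\G q,\vee]$ or in $[\F1,\G q]$, because $\F{q/1}$ and $\F1$ agree below a \G{}. This proves part~2.
\QED\end{proof}

\section{Discussion, Conclusion, and Future Work}

The obstacle identified in \cite{KR} is a disjunction with quantitative \F{}-formulae under $\G{=1}$, combined with side constraints. The formula $\phi_F$ has this shape, so no other technique can overcome the obstacle. Theorem~\ref{thm:and} shows that the choice need not be written as a disjunction, since competing probability bounds can enforce it.

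Among the fragments $[\mathit{list}]$ there is no intermediate behaviour. Below the border, every satisfiable formula has a model of computable size. Above it, no computable function bounds the smallest finite models. Moreover, some satisfiable formulae have no finite model, because a $\Sigma^1_1$-hard set is not in $\Sigma^0_1$. In particular, $[\F q,\G1,\vee]$ does not have the finite model property.

Three questions are not answered here:
\begin{itemize}
\item the exact degree of undecidability of $\G1(\F1,\G q,\vee)$,
\item the exact complexity of the decidable fragments, and
\item the border in the finer hierarchy where $\F{>0}$ and $\G{>0}$ are separate constructs.
\end{itemize}

\appendix
\section{Full Proofs}

\subsection{Satisfiability for $[\F1,\G q]$}

Two observations hold for formulae of this fragment.
\begin{enumerate}[label=(O\arabic*),align=left]
\item If $\zeta\in\sub(\xi)$, then $\F{=1}\xi$ implies $\F{=1}\zeta$. In particular, $\xi$ implies $\F{=1}\zeta$. Indeed, each of $\zeta\wedge\zeta'$, $\F{=1}\zeta$ and $\G{\rhd q}\zeta$ implies $\F{=1}\zeta$, and the claim follows by induction.
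\item If $s\models\gamma$ for a \G{}-formula $\gamma$ and $l\in\lit(\gamma)$, then $s\not\models\F{=1}\bar l$. Indeed, the argument of $\gamma$ implies $l$, so $\pr_s(\G{}l)>0$.
\end{enumerate}

\begin{proof}[of Lemma~\ref{lem:conflict}]
Suppose that $\bar l\in\sub(\gamma')$, and write $\gamma'=\G{\rhd q}\chi$. By (O1), the initial state of a model satisfies $\F{=1}\gamma\wedge\F{=1}\gamma'$. Take a shortest path from it to a state $t$ satisfying $\gamma$ or $\gamma'$. Then $t$ still satisfies $\F{=1}\gamma\wedge\F{=1}\gamma'$, and so $t\models\F{=1}\bar l$. By (O2), $t\not\models\gamma$, and hence $t\models\gamma'$. Now $\pr_t(\G{}\chi)>0$ and $\pr_t(\F{}\gamma)=1$, so some state satisfies both $\chi$ and $\gamma$. It satisfies $\F{=1}\bar l$ by (O1), contradicting (O2).
\QED\end{proof}

\begin{proof}[of Theorem~\ref{thm:lasso}]
Fix a model $M$ of $\phi$. Let $\Pi$ be the union of the sets $\lit(\gamma)$ over all \G{}-subformulae $\gamma$. By Lemma~\ref{lem:conflict}, no complement of a literal in $\Pi$ occurs inside a \G{}. In particular, $\Pi$ is consistent. To \emph{impose} a subset of $\Pi$ on a label means to make these literals true and to leave the other propositions unchanged.

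\emph{The cycle.} For each occurrence of a formula $\F{=1}\xi$ inside a \G{}, choose a state of $M$ satisfying $\xi$, which exists by (O1). If there is no such occurrence, choose one arbitrary state. Arrange copies of the chosen states in a cycle and impose $\Pi$ on their labels.

We show by induction on a subformula $\xi$ of a \G{}-subformula that $\xi$ holds at a copy if it holds at the original, and that it holds on the whole cycle if its top operator is temporal. A literal $\xi$ is not falsified by imposing $\Pi$. Conjunctions are clear. An \F{}-formula has a witness on the cycle. The argument of a \G{}-formula is a conjunction of literals from $\Pi$ and smaller temporal formulae, so it holds on the whole cycle.

\emph{The prefix.} Almost every run $s_0s_1\cdots$ of $M$ is a path such that, whenever $s_i$ satisfies a subformula $\F{=1}\xi$, some $s_j$ with $j\geq i$ satisfies $\xi$. Fix such a run. Call an occurrence of a subformula \emph{outer} if it is not strictly inside a \G{}. We assign to each outer occurrence a position at which it holds. The root gets position $0$, and conjuncts inherit the position of the conjunction. If $\F{=1}\xi$ has position $i$, then $\xi$ gets the least $j\geq i$ with $s_j\models\xi$. We claim that
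\begin{equation}\label{eq:pending}
\text{if $\xi$ has position $j$, then $s_i\models\F{=1}\xi$ for all $i\leq j$.}
\end{equation}
This is clear for the root. For another occurrence, it holds up to the position of the parent by induction and (O1). From there on, $\F{=1}\xi$ persists until $\xi$ holds.

For each assigned position $j$, take a copy of $s_j$ and impose $\lit(\gamma)$ for all outer \G{}-occurrences $\gamma$ with position at most $j$. Connect the copies in increasing order, and let the last one lead into the cycle. There are at most two more states than \F{}-occurrences, hence at most $|\phi|+1$ states.

Every outer occurrence holds at its position in the new chain, again by induction. If a literal $l$ with position $j$ were falsified, then $\bar l\in\lit(\gamma)$ for some $\gamma$ with position $i\leq j$. Then $s_i\models\gamma\wedge\F{=1}l$ by \eqref{eq:pending}, contradicting (O2). Conjunctions and \F{}-formulae are clear. For a \G{}-occurrence $\gamma$, the literals in $\lit(\gamma)$ hold from its position onwards, and its \F{}-subformulae hold everywhere because of the cycle. As $\gamma$ is built from these by $\wedge$ and \G{}, it holds too.
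\QED\end{proof}

\subsection{Exit systems}

\subsubsection{Two registers.}
Let $V=\RR^d$ and let $R\subseteq V\times V$ be a guard. Note that $R$ is invariant under multiplication by positive numbers. Take the colours
\[
C:=\{0,1\}\times\{1,\dots,d\}\times\{+,-\}.
\]
The colours $(j,\cdot,\cdot)$ form \emph{register} $j$. For $v\in\RR^C$, the content $\sigma_j(v)\in V$ of register $j$ is given by $\sigma_j(v)_i:=v(j,i,+)-v(j,i,-)$. Every colour $c$ of register $j$ gets the guard
\[
L_c:=\{v\mid(\sigma_j(v),\sigma_{1-j}(v))\in R\}.
\]
Together with a guard $L_0$, this defines an exit system $\EE(R,L_0)$.

For $K\subseteq V$, let $\mix(K)$ be the set of countable, possibly empty, sums $\sum_i\lambda_ix_i$ with $x_i\in K$, $\lambda_i>0$ and $\sum_i\lambda_i\leq1$. We use this only for bounded $K$, and call the $x_i$ the \emph{components}. For a linear functional $W$ and $y\in\mix(K)$,
\begin{equation}\label{eq:component}
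\text{if $W(y)>0$, then some component satisfies $W(x_i)\geq W(y)$.}
\end{equation}
Call $x\in V$ \emph{free} if $(x,y)\in R$ for all $y$. For $x,y\in[-1,1]^d$, let $\langle x,y\rangle$ be the distribution that gives $(1\pm x_i)/(4d)$ to $(0,i,\pm)$ and $(1\pm y_i)/(4d)$ to $(1,i,\pm)$.

\begin{lemma}\label{lem:reg}
\begin{enumerate}
\item For every solution of $\EE(R,L_0)$ there is a set $K\subseteq[-1,1]^d$ such that $\sigma_1(v(s_0))\in\mix(K)$, and every $x\in K$ has some $y\in\mix(K)$ with $(x,y)\in R$.
\item Let $K\subseteq[-\frac14,\frac14]^d$ be countable, and let $x_0,e\in K$ with $e$ free. Suppose that every $x\in K$ that is not free has $x',x''\in K$ with $(x,(x'+x''+e)/4)\in R$, and that $\langle e,(x_0+2e)/4\rangle\in L_0$. Then $\EE(R,L_0)$ has a proper solution, which is finite if $K$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $N_j$ be the set of inner states $t$ for which $v(t)$ satisfies the guard of register $j$. Put $K:=\{\sigma_j(v(t))\mid j\in\{0,1\},\,t\in N_j\}$. Every path from an inner state $s$ to a colour of register $j$ meets $N_j$, at the latest in its last inner state. Let $\lambda_t$ be the probability that the first visit to $N_j$ from $s$ is at $t$. Then
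\[
\sigma_j(v(s))=\sum_{t\in N_j}\lambda_t\,\sigma_j(v(t))\in\mix(K).
\]
This holds for all inner $s$ and both $j$, which gives both claims.

2. Fix $x',x''$ for every $x\in K$ that is not free. For free $x$, put $x':=x_0$ and $x'':=e$. With $y(x):=(x'+x''+e)/4$ we have $(x,y(x))\in R$ for all $x\in K$.

The inner states are the pairs $(x,j)\in K\times\{0,1\}$ and two further states $t_0,t_1$. The initial state is $(e,0)$. The state $t_j$ moves to $(j,i,\pm)$ with probability $(2\pm e_i)/(4d)$. The state $(x,j)$ moves to each of $(x',1-j)$, $(x'',1-j)$ and $t_{1-j}$ with probability $1/4$, where probabilities add up if $x'=x''$. It moves to the colour $(j,i,\pm)$ with probability
\[
\frac1{4d}\Big(\frac12\pm\Big(x_i-\frac{y(x')_i+y(x'')_i}4\Big)\Big).
\]
These numbers are positive and sum to $1/4$. So we have a Markov chain in which $C$ is reached almost surely from every state.

Assign to $(x,0)$ the vector $\langle x,y(x)\rangle$, to $(x,1)$ the vector $\langle y(x),x\rangle$, to $t_j$ its transition distribution, and to each colour its unit vector. The vector of $(x,j)$ is the average of the vectors of its successors. In register $j$ this holds by the choice of the last probabilities. In register $1-j$ it holds because
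\[
\tfrac14\big((1\pm x'_i)+(1\pm x''_i)+(2\pm e_i)\big)=1\pm y(x)_i.
\]
Since the vectors are bounded and $C$ is reached almost surely, they are the vectors $v(\cdot)$. The states $(x,j)$ and $t_j$ exit only to register $j$. The pair $(\sigma_j,\sigma_{1-j})$ equals $(x,y(x))/(2d)$ at the former and $(e,0)/(2d)$ at the latter, and both lie in $R$. Finally, $v(s_0)=\langle e,(x_0+2e)/4\rangle\in L_0$.
\QED\end{proof}

\subsubsection{Encoding configurations.}
For a set $Q$ of locations, let $V:=\RR^Q\times\RR^2\times\RR$. We write $x=(p,m,r)$, call $w:=\sum_\ell p_\ell$ the \emph{weight} of $x$, and put $\bar x:=(w,m,r)\in\RR^4$. A configuration is encoded by $\enc(\ell,n):=(\mathbf 1_\ell,n,|n|^2)$, where $\mathbf 1_\ell$ is a unit vector and $|\cdot|$ is the Euclidean norm. For $n,u\in\RR^2$, define the linear maps
\begin{align*}
D_n(w,m,r)&:=r-2\,n\cdot m+|n|^2w,\\
T_u(w,m,r)&:=(w,\ m+wu,\ r+2\,u\cdot m+|u|^2w).
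\end{align*}
Then $T_u(1,n,|n|^2)=(1,n+u,|n+u|^2)$, $T_u^{-1}=T_{-u}$ and $D_{n+u}\circ T_u=D_n$. The closed convex cone
\[
J:=\{\xi\in\RR^4\mid D_n(\xi)\geq0\text{ for all }n\in\RR^2\}
\]
is therefore invariant under every $T_u$. For $w>0$ we have
\begin{equation}\label{eq:square}
D_n(w,m,r)=\big(r-|m|^2/w\big)+|m-wn|^2/w.
\end{equation}
In that case, $(w,m,r)\in J$ iff $r\geq|m|^2/w$.

\begin{lemma}\label{lem:cone}
Let $K\subseteq V$ be bounded. Suppose that every $x\in K$ satisfies $\bar x\in J$, or $\bar x-\frac18T_{-u}\bar y\in J$ for some $y\in\mix(K)$ and $u\in\{-1,0,1\}^2$. Then $\bar x\in J$ for all $x\in K$.
\end{lemma}
\begin{proof}
Let $\delta(\xi)$ be the distance of $\xi$ from $J$ in the maximum norm. As $J$ is a closed convex cone, $\delta$ is continuous, subadditive and positively homogeneous, and it vanishes exactly on $J$. The map $T_{-u}$ preserves $J$ and has operator norm at most $7$, so $\delta(T_{-u}\xi)\leq7\delta(\xi)$. Let $\delta^*<\infty$ be the supremum of $\delta(\bar x)$ over $x\in K$. Then $\delta(\bar y)\leq\delta^*$ for $y\in\mix(K)$. The hypothesis gives $\delta^*\leq\frac78\delta^*$, so $\delta^*=0$.
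\QED\end{proof}

\begin{proof}[of Proposition~\ref{prop:pinned}]
Add to the machine a location $\bot$ with two loops. The $i$-th loop tests that counter $i$ is positive and decrements it. No other transition enters $\bot$. Let $V$ be as above for the enlarged set of locations. Let $R$ consist of the pairs $(x,y)$ that satisfy one of the following.
\begin{enumerate}[label=(R\arabic*),align=left]
\item $x=w\cdot\enc(\bot,0)$ for some $w\geq0$.
\item For some transition from $\ell$ to $\ell'$ with update $u$:
\begin{itemize}
\item $p_\ell(x)>0$, and the other entries of $p(x)$ are zero;
\item $m_i(x)=0$ if counter $i$ is tested for being zero, and $m_i(x)>0$ if it is tested for being positive;
\item $\bar y=8\,T_u\bar x$;
\item $p_{\ell'}(y)>0$, and the other entries of $p(y)$ are zero, except that $p_\bot(y)$ need not be zero if $\ell=\ell_0$.
\end{itemize}
\end{enumerate}
This is a guard, and the vectors in (R1), including $0$, are free. Put $w_0:=32^{-3}/4$ and $x_0:=w_0\enc(\ell_0,0)$. Let $L_0$ be the set of positive multiples of $\rho:=\langle0,x_0/4\rangle$, and let $\EE:=\EE(R,L_0)$.

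\emph{From a solution to a computation.} Take $K$ from Lemma~\ref{lem:reg}(1). By Lemma~\ref{lem:cone}, $\bar x\in J$ for all $x\in K$. Every nonzero $x\in K$ has exactly one nonzero entry in $p(x)$, and this entry is positive. We claim:
\begin{itemize}
\item[$(*)$] Let $y\in\mix(K)$, let $\bar y$ be a multiple of $(1,n,|n|^2)$, and let $p_\ell(y)>0$. Then $w\cdot\enc(\ell,n)\in K$ for some $w\geq p_\ell(y)$.
\end{itemize}
Indeed, $D_n(\bar y)=0$ and $D_n$ is non-negative on all components, so it vanishes on each of them. By \eqref{eq:component}, some component $x=(p,m,r)$ has $p_\ell\geq p_\ell(y)$, and then its weight is $w=p_\ell$. Both terms of \eqref{eq:square} are non-negative for $\bar x$, so both vanish. Hence $m=wn$ and $r=w|n|^2$, which proves $(*)$.

The vector $\sigma_1(v(s_0))$ is a positive multiple of $x_0$. By $(*)$, $K$ contains a positive multiple of $\enc(\ell_0,0)$. Now let $x=w\cdot\enc(\ell,n)\in K$ with $w>0$, $\ell\neq\bot$ and $n\in\mathbb N^2$. Take $y\in\mix(K)$ with $(x,y)\in R$. Then (R2) applies, for a transition that is enabled in $(\ell,n)$ and leads to $(\ell',n+u)$ with $\ell'\neq\bot$. By $(*)$, $w'\cdot\enc(\ell',n+u)\in K$ for some $w'\geq p_{\ell'}(y)>0$. If $\ell\neq\ell_0$, then $p_{\ell'}(y)=8w$.

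Iterating gives an infinite computation of the original machine. Its weights are positive and at most $1$, and they grow by a factor of at least $8$ in every step that does not start in $\ell_0$. So the computation is recurrent.

\emph{From a computation to a solution.} Let $(\ell_k,n_k)_{k\geq0}$ be recurrent, and let $0=k_0<k_1<\cdots$ be the times at which it visits $\ell_0$. Write $\|n\|$ for the sum of the two counters. Put $\varepsilon_0:=w_0$. For $i\geq1$, let $\varepsilon_i>0$ be the largest number such that $\varepsilon_i\leq\varepsilon_{i-1}$ and
\[
w_k:=\varepsilon_i\cdot32^{\,k-k_{i-1}-1}\leq32^{-\|n_k\|-3}/4\qquad\text{for all }k_{i-1}<k\leq k_i.
\]
Then $w_{k+1}=32w_k$ if $\ell_k\neq\ell_0$, and $0<w_{k+1}\leq w_k$ if $\ell_k=\ell_0$. Put
\[
x_k:=w_k\enc(\ell_k,n_k),\qquad x_k':=x_{k+1},\qquad x_k'':=(32w_k-w_{k+1})\enc(\bot,n_{k+1}).
\]
The pair $(x_k,(x_k'+x_k'')/4)$ satisfies (R2). For $x=w\cdot\enc(\bot,n)$ with $w>0$ and $n\neq0$, let $n'$ result from decrementing the first positive counter, and put $x':=32w\cdot\enc(\bot,n')$ and $x'':=0$. Again $(x,(x'+x'')/4)$ satisfies (R2).

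Let $K$ consist of $0$, all $x_k$ and $x_k''$, and the finitely many vectors obtained from each $x_k''$ by iterating $x\mapsto x'$. Every element of $K$ has the form $w\cdot\enc(\ell,n)$ with $0\leq w\leq32^{-\|n\|}/4$. For $x_k''$ this uses $\|n_{k+1}\|\leq\|n_k\|+2$, and the iteration preserves the bound. The entries of $\enc(\ell,n)$ are at most $32^{\|n\|}$, so $K\subseteq[0,\frac14]^d$. Lemma~\ref{lem:reg}(2) with $e=0$ gives a proper solution.

If the computation is periodic, then only finitely many different segments occur between consecutive visits to $\ell_0$. So $\varepsilon_i$ is eventually constant, and $K$ is finite.
\QED\end{proof}

\begin{proof}[of Proposition~\ref{prop:strict}]
Let $V$ be as above, without $\bot$. We write $p>0$ if all entries of $p$ are positive. Put
\[
O:=\{(p,m,r)\mid p>0,\ |m_1|<w/2,\ |m_2|<w/2,\ r>2w\}.
\]
By \eqref{eq:square}, $D_n(\bar x)>w$ for all $x\in O$ and all $n$. For a transition $\Delta$ from $\ell$ to $\ell'$ with update $u$, let $T_\Delta$ be the linear bijection of $V$ that exchanges $p_\ell$ with $p_{\ell'}$ and changes $m$ and $r$ as $T_u$ does. Let $R$ consist of the pairs $(x,y)$, with $x=(p,m,r)$ of weight $w$, that satisfy one of the following.
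\begin{enumerate}[label=(S\arabic*),align=left]
\item $x\in O$.
\item $p>0$, $p_{\ell_h}>w/2$, $|m_1|<w$, $|m_2|<w$ and $r>|m_1|+|m_2|$.
\item For some transition $\Delta$ starting in a location $\ell$, we have $p>0$, $p_\ell>w/2$ and $x-\frac18T_\Delta^{-1}y\in O$. Moreover, $m_i<w/2$ if counter $i$ is tested for being zero, and $m_i>w/2$ if it is tested for being positive.
\end{enumerate}
For a configuration $(\ell,n)$, define the linear functional
\[
W_{\ell,n}(x):=p_\ell-\tfrac34w-D_n(\bar x).
\]
It is negative on $O$. If $\Delta$ leads from $\ell$ to $\ell'$ with update $u$, then $W_{\ell',n+u}\circ T_\Delta=W_{\ell,n}$. Put $L_0:=\{v\mid W_{\ell_0,0}(\sigma_1(v))>0\}$. The system $\EE(R,L_0)$ is strict.

\emph{From a solution to halting.} Take $K$ from Lemma~\ref{lem:reg}(1). Conditions (S1) and (S2) imply $\bar x\in J$ by \eqref{eq:square}. So Lemma~\ref{lem:cone} gives $\bar x\in J$ for all $x\in K$. Also $p(x)>0$ for all $x\in K$, and hence every $W_{\ell,n}$ is at most $1$ on $K$. By \eqref{eq:component}, $W_{\ell_0,0}$ is positive somewhere on $K$.

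Let $(\ell,n)$ be a reachable configuration with $\ell\neq\ell_h$, and let $x\in K$ satisfy $W_{\ell,n}(x)>0$. Then $p_\ell>\frac34w$ and $D_n(\bar x)<w/4$. By \eqref{eq:square}, $|m-wn|<w/2$. Take $y\in\mix(K)$ with $(x,y)\in R$. Neither (S1) nor (S2) holds, so (S3) holds for some $\Delta$. By the estimates just obtained, $\Delta$ starts in $\ell$ and its tests are true for $n$. Let $(\ell',n')$ be the resulting configuration. Since $W_{\ell,n}$ is negative on $O$, we get $W_{\ell',n'}(y)>8W_{\ell,n}(x)$. By \eqref{eq:component}, the same inequality holds with some element of $K$ in place of $y$. These values are bounded by $1$, so the step cannot be repeated forever, and $\ell_h$ is reached.

\emph{From halting to a solution.} Let $(\ell_k,n_k)_{k\leq H}$ be the halting computation, which ends in $(\ell_h,0)$, and let $\Delta_0,\dots,\Delta_{H-1}$ be its transitions. Choose $\omega>0$ so that all entries of all $\omega\cdot\enc(\ell_k,n_k)$ are below $1/4$. For $e\in O$, define
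\[
x_H:=\omega\cdot\enc(\ell_h,0)+e,\qquad x_k:=\tfrac1{32}T_{\Delta_k}^{-1}(x_{k+1}+2e)+e\quad(k<H).
\]
Then $p(x_k)>0$, and $x_k$ tends to $32^{k-H}\omega\cdot\enc(\ell_k,n_k)$ as $e$ tends to $0$. For small enough $e\in O$, the following therefore hold. The set $K:=\{e,x_0,\dots,x_H\}$ lies in $[-\frac14,\frac14]^d$. For $k<H$, the pair $(x_k,(x_{k+1}+2e)/4)$ satisfies (S3). We have $W_{\ell_0,0}(x_0+2e)>0$. Finally, $x_H$ satisfies (S2), whose last inequality follows from $e\in O$. So $e$ and $x_H$ are free, and Lemma~\ref{lem:reg}(2) applies with $x_k':=x_{k+1}$ and $x_k'':=e$.
\QED\end{proof}

\subsection{Satisfiability for $[\F q,\G1,\vee]$ and $[\F1,\G q,\vee]$}

\begin{proof}[of Theorem~\ref{thm:or}]
Let $E_\alpha$ be the event $\F{}\G{}h_\alpha$ in the case of $\phi_F$, and $\G{}h_\alpha$ in the case of $\phi_G$. In both cases, every suffix of a run in $E_\alpha$ is in $E_\alpha$. Moreover, $s\models\Low_\alpha^\rhd$ implies $\pr_s(E_\alpha)\rhd1/2$, and $s\models\Up_{\alpha,c}$ implies $\pr_s(E_\alpha)\leq1/2+\alpha(c)$. Also, $s\models\Box\xi$ implies $\pr_s(\G{}\xi)>0$.

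(E1) Take a model. An \emph{exit of colour $c$} is a state satisfying $\Exit_c$. An exit has only one colour, and $s_0$ is not an exit. Let $N$ be the set of states reachable from $s_0$ by a path that contains no exit. By $\Init$, an exit is reached almost surely from $s_0$, and hence from every $s\in N$. Exits satisfy $\neg f$, so no $s\in N$ satisfies $\Box f$. By $\Inv$, all states of $N$ satisfy $\Inner$.

Keep $N$, and merge the exits of colour $c$ into one absorbing state $c$. In the resulting chain, $v(s)$ is the distribution of the colour of the first exit. For $s\in N$,
\[
\pr_s(E_\alpha)\leq\sum_cv(s)(c)\big(\tfrac12+\alpha(c)\big)=\tfrac12+\alpha\cdot v(s).
\]
As guards are positive combinations of inequalities, $s\models\widehat L$ implies $v(s)\in L$. In particular, $v(s_0)\in L_0$. Suppose that $s\in N$ has a successor that is an exit of colour $c$. With positive probability, a run from $s$ then satisfies $\Only_c$ from its second state on. On such a run, $(\None\wedge\widehat{L_c})\vee\bigvee_{c'\neq c}c'$ can only hold at $s$. Since $s\models\Inner$, we obtain $s\models\widehat{L_c}$, and so $v(s)\in L_c$.

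(E2) Take a proper solution. Label all its states with all $h_\alpha$ and $h'_\alpha$, and label the state $c$ also with $c$. Instead of being absorbing, $c$ now moves to an absorbing state $(c,B)$. The set $B\subseteq A$ contains each $\alpha$ independently with probability $1/2+\alpha(c)$. The label of $(c,B)$ is
\[
\{c,f\}\cup\{h_\alpha\mid\alpha\in B\}\cup\{h'_\alpha\mid\alpha\notin B\}.
\]
Then $(c,B)\models\Box f$, and the state $c$ satisfies $\Exit_c$. From an inner state $s$, the run ends in a state with $\alpha\in B$ with probability $1/2+\alpha\cdot v(s)$. So $v(s)\in L$ implies $s\models\widehat L$, and $s_0\models\Init$. Fix $c$. Almost every run from an inner state reaches a colour $c'\neq c$, or moves to $c$ from an inner state, which then satisfies $\None\wedge\widehat{L_c}$. Hence all inner states satisfy $\Inner$. Only finitely many states have been added.
\QED\end{proof}

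\subsection{Satisfiability for $[\F{q/1},\G q]$}

\begin{lemma}\label{lem:miss}
If $t\models\Miss_c$, then $t\not\models\F{=1}\theta_{c,j}$ for some $j$.
\end{lemma}
\begin{proof}
Suppose not. Then $\pr_t(\F{}\G{}(g_c\wedge k_j))\geq\tau$ for all $j$. The events $\F{}\G{}\kappa_i$ are disjoint, and each has probability at least $(1-\eta)/\nu$. So with probability at least $1-\eta$ one of them occurs. The event $\F{}\G{}(g_c\wedge k_j)$ excludes $\F{}\G{}\kappa_i$ for $i\neq j$. Hence $\pr_t(\F{}\G{}(g_c\wedge\kappa_j))\geq\tau-\eta$, and summing over $j$ gives $\pr_t(\F{}\G{}g_c)\geq\nu(\tau-\eta)$. Also $\pr_t(\F{}\G{}\neg g_c)\geq(1-\eta)(\nu+1)/(2\nu)$. These two disjoint events have total probability at least
\[
(1-\eta)\Big(1+\frac1{2\nu}\Big)-\nu\eta\ \geq\ 1+\frac1{2\nu}-\frac{\nu+2}{10\nu^2}\ >\ 1,
\]
a contradiction.
\QED\end{proof}

\begin{proof}[of Theorem~\ref{thm:and}]
(E1) Take a model of $\phi$. An \emph{exit of colour} $c\in C^+$ is a state satisfying $\Exit_c$. By $\Base_c$, an exit has only one colour, and $s_0$ is not an exit. Let $N$ be the set of states reachable from $s_0$ by a path that contains no exit. For $s\in N$, let $\mu(s)(c)$ be the probability that an exit is reached from $s$ and the first one has colour $c$.

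\emph{The initial distribution.} From an exit of another colour, the proposition $c$ is reached with probability at most $\eta\pi_c$. Thus
\[
\pi_c\leq\pr_{s_0}(\F{}\Exit_c)\leq\mu(s_0)(c)+(1-\mu(s_0)(c))\,\eta\,\pi_c.
\]
The right-hand side is strictly increasing in $\mu(s_0)(c)$, so \eqref{eq:pi} gives $\mu(s_0)(c)\geq\rho^+(c)$. As $\rho^+$ is a distribution, $\mu(s_0)=\rho^+$. In particular, an exit is reached almost surely from $s_0$, and hence from all of $N$.

\emph{Where $\psi$ holds.} Let $\beta$ be the probability, from $s_0$, that the first exit has colour $z$ and $\psi$ holds in all states before it. The formula $\psi$ implies $a$. Exits with a colour in $C$ violate $a$, and exits of colour $z$ satisfy $\F{\geq\eta}\neg a$. So
\[
(1-\eta)/2\leq\pr_{s_0}(\G{}\psi)\leq(1-\eta)\beta,
\]
and $\beta\geq1/2=\mu(s_0)(z)$. Therefore $\psi$ holds in every state of
\[
N^+:=\{s\in N\mid\mu(s)(z)>0\}.
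\]
Note that $s_0\in N^+$. From $N\setminus N^+$, no state of $N^+$ is visited before the first exit.

\emph{What $\theta_{c,j}$ implies.} For $s\in N$, let $v(s)$ be the restriction of $\mu(s)$ to $C$. Conditioning on the first exit gives
\[
\pr_s(\G{}a)\leq\mu(s)(z),\qquad\pr_s(\G{}h_\alpha)\leq\sum_{c\in C^+}\mu(s)(c)\big(\tfrac12+\alpha(c)\big)=\tfrac12+\alpha\cdot v(s).
\]
So if $s\in N$ satisfies $\theta_{c,j}$, then $s\in N^+$ and $v(s)\in L_{c,j}$.

\emph{The solution.} Its inner states are those of $N^+$ and an absorbing inner state $z$. Keep the transitions within $N^+$. Redirect a transition into an exit of colour $c\in C^+$ to the state $c$. Distribute the probability of a transition into $t\in N\setminus N^+$ over $C$ according to $\mu(t)$. Then $v(s)$ is the vector of absorption probabilities of $s\in N^+$, and $v(s_0)=\rho/2\in L_0$.

Suppose that $s\in N^+$ now has a transition to $c\in C$. In the model there is then a path from $s$ to an exit $t$ of colour $c$ whose intermediate states, if any, lie in $N\setminus N^+$. By Lemma~\ref{lem:miss}, $t\not\models\F{=1}\theta_{c,j}$ for some $j$. The intermediate states do not satisfy $\theta_{c,j}$, whereas $s\models\F{=1}\theta_{c,j}$. Hence $s\models\theta_{c,j}$, and $v(s)\in L_c$.

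(E2) Take a proper solution, and label its inner states with $U$. For each transition from an inner state $s$ to a colour $c$, choose $j$ with $v(s)\in L_{c,j}$. Send half of its probability to a gadget $\Gamma_{c,j}$ of colour $c$, and the other half to a gadget $\Gamma_z$ of colour $z$. All states of a gadget of colour $c\in C^+$ carry $c$ and no other colour. A run passes through the following stages, for which we give the propositions from $U$.
\begin{enumerate}
\item The \emph{entry state} carries $U\setminus\{a\}$ in $\Gamma_{c,j}$, and $U$ in $\Gamma_z$.
\item The next state is random. It carries $U$, except that each $h_\alpha$ is kept only with probability $(1/2+\alpha(c))/(1-\eta)$, independently. This number is below $1$.
\item The \emph{reset state} carries $U$.
\item In $\Gamma_z$, the \emph{final state} carries $U$. In $\Gamma_{c,j}$ it is random. Choose $i\in\{1,\dots,\nu\}$ uniformly and delete from $U$ all $k_{i'}$ with $i'\neq i$. Also delete $g_c$, surely if $i=j$ and with probability $1/2$ otherwise.
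\item From a final state, the run keeps its label forever with probability $1-\eta$. Otherwise it leaves the gadget for a \emph{restart state}, which has the empty label and moves to $s_0$.
\end{enumerate}
We realise the last stage in one of two ways. In the first, the final state moves either to an absorbing copy of itself or to the restart state. The chain is then finite if the solution is. In the second, the final state starts a ray of copies with leak $\eta$ into the restart state. Then $s_0$ is reachable from every state. The following verification covers both.

\emph{Entry states are exits.} From $s_0$, the colour of the first gadget has distribution $\rho^+$. So the probability of ever entering a gadget of colour $c$ solves \eqref{eq:pi} and equals $\pi_c$. From an entry state of colour $c$, a colour $c'\neq c$ is therefore reached with probability $\eta\pi_{c'}$. The event $\G{}h_\alpha$ has probability exactly $1/2+\alpha(c)$ there. Thus $\Base_c$ holds. In $\Gamma_{c,j}$, the final state satisfies each $\kappa_i$ with probability $1/\nu$, and it lacks $g_c$ with probability $(\nu+1)/(2\nu)$. So the entry state satisfies $\Miss_c$. The entry state of $\Gamma_z$ satisfies $\F{\geq\eta}\neg a$ because of the restart state. Hence every entry state of colour $c$ satisfies $\Exit_c$, and $s_0\models\neg c\wedge\F{\geq\pi_c}\Exit_c$ for all $c\in C^+$.

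\emph{Where $\theta_{c,j}$ holds.} From a reset state, $\G{}a$ and each $\G{}h_\alpha$ have probability $1-\eta>1/2$. From the reset state of any gadget other than $\Gamma_{c,j}$, the event $\G{}(g_c\wedge k_j)$ has probability at least $(1-\eta)/(2\nu)=\tau$. So these reset states satisfy $\theta_{c,j}$. So do all later states of $\Gamma_z$, since they keep all of $U$ forever with probability at least $1-\eta$. From an inner state $s$, the run enters $\Gamma_z$ first and stays there with probability $(1-\eta)/2\geq\tau$. Hence $s\models\G{>0}a\wedge\G{\geq\tau}(g_c\wedge k_j)$. Moreover, $\pr_s(\G{}h_\alpha)=\frac12+\frac12\alpha\cdot v(s)$. So $s\models\theta_{c,j}$ whenever $v(s)\in L_{c,j}$.

\emph{Conclusion.} Almost every run from an inner state enters a gadget. If this is $\Gamma_{c,j}$, then the preceding state satisfies $\theta_{c,j}$. Otherwise the reset state of the gadget does. Hence $\psi$ holds in all inner states, and it also holds throughout $\Gamma_z$. It follows that $\pr_{s_0}(\G{}\psi)\geq(1-\eta)/2$, and so $s_0\models\phi$.
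\QED\end{proof}

\subsection{Satisfiability for rooted fragments}

\begin{proof}[of Theorem~\ref{thm:rooted}]
\emph{The fragment $\G1(\F q,\G q)$.} Apply Theorem~\ref{thm:and} to the system of Proposition~\ref{prop:pinned}. If the machine has a recurrent computation, then $\phi$ has a model whose initial state is reachable from every state. This is a model of $\G{=1}\F{>0}\phi$. Conversely, a model of $\G{=1}\F{>0}\phi$ contains a state satisfying $\phi$, so there is a recurrent computation.

\emph{The fragment $\G q(\F1,\G q,\vee)$.} For $\phi\in[\F1,\G q,\vee]$ and a fresh proposition $b$, let
\[
\phi':=\G{>0}\big(\F{=1}(\phi\vee b)\wedge\F{=1}(\phi\vee\G{>0}\neg b)\big).
\]
It suffices to show that $\phi$ and $\phi'$ are equisatisfiable. Suppose that $\phi$ is unsatisfiable and $s_0\models\phi'$. Then $\pr_{s_0}(\G{}\,\F{=1}b)>0$ and $\pr_{s_0}(\F{}\,\G{>0}\neg b)=1$. So some state satisfies both $\F{=1}b$ and $\G{>0}\neg b$, which is impossible. Conversely, take a model of $\phi$ in which $b$ holds nowhere. Add a ray with leak $1/2$ into its initial state, with $b$ at the odd positions. The even positions satisfy $\G{>0}\neg b$. So both conjuncts hold along the whole ray, and its first state satisfies $\phi'$.

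\emph{The fragment $\G1(\F1,\G q,\vee)$.} Let $\EE$ be the strict system of Proposition~\ref{prop:strict}, and take $\Init$ and $\Inv$ as in $\phi_G$. With fresh propositions $b_0,b_1$, let
\[
\Back_i:=\G{>0}\neg b_i\wedge\F{=1}(b_i\vee\Init),\qquad
\phi'':=\G{=1}\big(\Inv\wedge\F{=1}(\Back_0\vee\Back_1)\big).
\]
In a model of $\phi''$, a state satisfying some $\Back_i$ is reachable, and from it a state satisfying $\Init$ is reachable. The latter state satisfies $\phi_G$. So $\EE$ has a solution and the machine halts.

Conversely, suppose that the machine halts, and take a finite proper solution. Choose $0<\eta<1/4$ such that $2\eta$ is smaller than every positive number of the form $\alpha\cdot v(s)$ with $\alpha\in A$ and $s$ inner. Modify the model in the proof of Theorem~\ref{thm:or} as follows. The state $c$ puts each $\alpha$ into $B$ with probability $1/2+\alpha(c)-\eta$, and also chooses $i\in\{0,1\}$ uniformly. It then moves to the first state of a ray with leak $\eta$ into $s_0$. The states of this ray carry the label of $(c,B)$, and those at odd positions also carry $b_i$.

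All ray states satisfy $\G{>0}f$. From the state $c$, the event $\G{}h'_\alpha$ has probability at least $(1/2-\alpha(c)+\eta)(1-\eta)\geq1/2-\alpha(c)$, and so this state satisfies $\Exit_c$. For an inner state $s$ we have $\pr_s(\G{}h_\alpha)\geq1/2+\alpha\cdot v(s)-2\eta$. Since $\EE$ is strict, $v(s)\in L$ still implies $s\models\widehat L$ for each guard $L$ of $\EE$. As before, all inner states satisfy $\Inner$, and $s_0\models\Init$. So $\Inv$ holds everywhere.

Consider a state at an even position of a ray with index $i$. Its two successors satisfy $b_i$ and $\Init$, respectively. With positive probability, the run moves to $s_0$, then enters a ray with index $1-i$ and stays on it. So the state satisfies $\Back_i$. Such a state is reached almost surely from every state of the chain. Hence $s_0\models\phi''$.
\QED\end{proof}

\end{document}
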